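# Most, but not almost all, graphs are amplifiers of selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is an amplifier of selection if, in the Moran process on it, an advantageous mutant placed at a random vertex is more likely to fixate than in a well-mixed population of the same size. Computations on small graphs suggest that most graphs are amplifiers. We determine the proportion of amplifiers among large graphs. For the random graph $G(n,p)$ with fixed $p$, we approximate the onset of a sweep by a multitype branching process and compute the leading error of this approximation. The result is uniform in the mutant's fitness $r>1$, including the near-critical regime. The fixation probability differs from its well-mixed value by a term of order $n^{-2}$ whose sign remains random in the limit. As a consequence, the proportion of amplifiers among all graphs on $n$ vertices converges to $\Phi(\sqrt2)\approx0.921$, and that of suppressors to $1-\Phi(3/\sqrt2)\approx0.017$, where $\Phi$ is the standard normal distribution function.

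## 1. Introduction

The *Moran process on a graph*, introduced by Lieberman, Hauert and Nowak [11], is a basic model for the influence of population structure on natural selection. Each vertex carries one individual. Individuals reproduce at a rate given by their fitness, and each offspring replaces a random neighbour of its parent. On the complete graph with $n$ vertices, a single mutant of fitness $r>1$ among residents of fitness $1$ fixates with probability

$$\rho_n(r)=\frac{1-r^{-1}}{1-r^{-n}}. \tag{1.1}$$

By the isothermal theorem of [11], every connected regular graph gives the same value. Other graphs may raise it (*amplifiers*) or lower it (*suppressors*).

What does a typical graph do? Hindersin and Traulsen [8] computed fixation probabilities on small Erdős–Rényi graphs and found that most of them are amplifiers. Such computations are restricted to small $n$, since the process has $2^n$ states. To our knowledge it has remained open whether their finding holds for large graphs, and whether "most" can be strengthened to "almost all".

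In this paper we answer both questions for $G(n,p)$ with fixed $p$. The probability of being an amplifier converges to an explicit limit, which is larger than $0.92$ and strictly smaller than $1$. Suppressors have a positive limiting probability as well. The remaining graphs suppress small advantages and amplify large ones.

The rest of this section describes our approach and related work. Section 2 states the model and the main results, and Section 3 contains the proofs. Facts about the random graph itself are proved in the Appendix.

### 1.1 Branching processes and the onset of a sweep

We take up the classical branching approximation of a sweep, which González Casanova, Kurt, Wakolbinger and Yuan [7] use for their model of the Lenski experiment. They enclose the number of mutants between two near-critical Galton–Watson processes, and obtain the fixation probability from the two survival probabilities.

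Our a priori bounds resemble this enclosure, at the level of generating functions. Two bounding branching processes give the fixation probability up to a relative error of about $n^{-1/2}$ (Lemma 3.2). Between them lies the branching process in which mutants never meet each other. A coupling that is abandoned at the first such meeting would be too coarse here. We therefore express the effect of all meetings by an exact formula, and evaluate its leading term.

### 1.2 Why the effect is of order $n^{-2}$

The following heuristics explains the form of the result. Call the rate $T_v$ at which residents replace the individual at $v$ the *temperature* of $v$. In $G(n,p)$ the temperatures have mean $1$ and variance of order $1/n$, so one might expect an effect of order $1/n$.

Suppose, however, that averages over neighbourhoods are replaced by averages over the whole graph. Then the branching process started at a uniform vertex survives with probability exactly $1-1/r$, whatever the temperatures are. What remains is the covariance of temperatures across an edge. This is of order $n^{-2}$, and *its fluctuations are as large as its mean*. Meetings between mutants add a deterministic term of the same order.

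### 1.3 Related work

The closest rigorous result is due to Adlam and Nowak [1]. They show that the fixation probability on $G(n,p)$ is within $n^{-1/2}$ of (1.1), up to logarithmic factors. This does not determine the sign of the difference.

Allen et al. [3] express the derivative of the fixation probability at $r=1$ through coalescence times and evaluate it on many small graphs. Alcalde Cuesta et al. [2] found small graphs that switch between suppression and amplification as $r$ varies. Mean-field and diffusion approximations for heterogeneous graphs appear in [4, 10], and [10] links amplification to degree correlations.

Two ingredients of our proof are known. Weighting vertices by their inverse degree goes back to [4, 5], and martingales of product form are used in [12] for graphs with many symmetries.

## 2. Model and main results

### 2.1 The Moran process on a graph

Let $G$ be a connected graph on $V=\{1,\dots,n\}$ with adjacency matrix $A$ and degrees $d_v$, and put $P_{uv}=A_{uv}/d_u$. The set $S_t$ of vertices occupied by mutants is the Markov chain with generator

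$$\mathcal Lf(S)=\sum_{u\in S,\,v\notin S}\Big(rP_{uv}\big[f(S\cup\{v\})-f(S)\big]+P_{vu}\big[f(S\setminus\{u\})-f(S)\big]\Big).$$

It has the same jump chain as the discrete-time Birth–death process of [11]. Let $S_0$ consist of one uniformly chosen vertex, and let $\tau$ be the hitting time of $\{\emptyset,V\}$. The fixation probability is $\rho_G(r)=\mathbb P(S_\tau=V)$. For disconnected $G$ we put $\rho_G=0$.

**Definition 2.1.** The graph $G$ is an *amplifier* if $\rho_G(r)>\rho_n(r)$ for all $r>1$. It is a *suppressor* if $\rho_G(r)<\rho_n(r)$ for all $r>1$.

### 2.2 The fixation probability on a random graph

Fix $p\in(0,1)$, put $q=1-p$, and let $G=G(n,p)$. Let $B_{uv}=A_{uv}-p$ for $u\ne v$, and $B_{vv}=0$. Define

$$Z_n=\frac{1}{\sqrt2\,n^2(pq)^{3/2}}\sum_{i,j,k,l\text{ distinct}}B_{ij}B_{jk}B_{kl}.$$

For a fixed connected graph $H$, the sum of $\prod_{e\in H}B_e$ over all copies of $H$ in the complete graph, divided by its standard deviation, converges in law to a standard normal variable [9]. Taking for $H$ the path with three edges, we see that $Z_n$ is asymptotically standard normal.

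Write $s=r-1$ and $\theta=1-1/r$, and put

$$\lambda=\lambda_n(r)=1-\frac{n\theta(1-\theta)^{n-1}}{1-(1-\theta)^n},\qquad c_p(r)=\frac32-\frac{q}{2r}-\frac{p}{4r-2}.$$

The factor $\lambda$ is the probability that a binomial variable with parameters $n,\theta$ is at least $2$, given that it is at least $1$. It is therefore of order $\min(1,ns)$. The function $c_p$ increases strictly from $c_p(1)=1$ to $c_p(\infty)=3/2$.

**Theorem 2.2 (Fixation probability).** *As $n\to\infty$,*

$$\frac{\rho_G(r)}{\rho_n(r)}=1+\frac{q\,\lambda_n(r)}{p^2r^2n^2}\Big(c_p(r)-\sqrt{2pq}\,Z_n+o(1)\Big),$$

*where the supremum over all $r>1$ of the modulus of the $o(1)$ term tends to zero in probability.*

### 2.3 Amplifiers and suppressors

**Theorem 2.3 (Proportion of amplifiers).** *As $n\to\infty$,*

$$\mathbb P(G\text{ is an amplifier})\to\Phi\Big(\frac1{\sqrt{2pq}}\Big),\qquad \mathbb P(G\text{ is a suppressor})\to1-\Phi\Big(\frac3{2\sqrt{2pq}}\Big).$$

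*Fix $\eta>0$. Given that $G$ is neither, with probability tending to one there is an $r_*>1$ with $c_p(r_*)=\sqrt{2pq}\,Z_n$ such that*

$$\rho_G(r)<\rho_n(r)\ \text{ for }1<r<r_*-\eta,\qquad \rho_G(r)>\rho_n(r)\ \text{ for }r>r_*+\eta .$$

**Remark 2.4.** (i) For $p=1/2$, $G$ is uniform among all graphs on $V$. The three classes then have limiting proportions of about $92.1\%$, $1.7\%$ and $6.2\%$.

(ii) We do not treat $r<1$, sparse graphs, or death–Birth updating. Some authors require in addition that an amplifier lowers the fixation probability for $r<1$. Under that definition our limit is still an upper bound, so it remains false that almost all graphs are amplifiers.

## 3. Proof of the main results

We first set up the branching approximation (Sections 3.1 and 3.2) and an exact formula for its error (Section 3.3). The error depends on how long the mutants occupy given pairs of vertices. These occupation times are estimated in Sections 3.4 to 3.6, and the proofs are completed in Sections 3.7 and 3.8.

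**Assumption and notation.** Throughout, $n$ is large and $\rho=\rho_G(r)$. Products of vectors are taken entrywise. For $f,g\in\mathbb R^V$ we write

$$\bar f=\tfrac1n\sum_vf_v,\qquad f^\circ=f-\bar f,\qquad \langle f,g\rangle=\overline{fg},\qquad \|f\|^2=\langle f,f\rangle .$$

For a matrix $X$ we put $\|X\|^2=n^{-2}\sum_{u\ne v}X_{uv}^2$, and $\bar X_v=n^{-1}\sum_uX_{uv}$.

Constants $c,C>0$ depend only on $p$. We write $\tilde O(a)$ for a term bounded entrywise by $C(\log n)^Ca$, and $\tilde O_2(a)$ for a term whose norm obeys this bound. **All estimates are uniform in $r>1$**, and $o(1)$ is meant as in Theorem 2.2.

Let $d$ be the average degree, and put

$$T_v=\sum_uP_{uv},\qquad \delta=T-1,\qquad \sigma^2=\|\delta\|^2 .$$

Note that $\bar\delta=0$. We work on the event described in the following lemma, which is proved in the Appendix.

**Lemma 3.1.** *With probability tending to one the following hold.*

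(a) *$d=np+\tilde O(1)$, $\ \delta=\tilde O(n^{-1/2})$, $\ d_v/d=1+\delta_v+\tilde O(1/n)$ and $P\delta=\tilde O(1/n)$. Any two vertices have at least $np^2/2$ common neighbours.*

(b) *$P-n^{-1}\mathbf 1\mathbf 1^\top$ has operator norm $\tilde O(n^{-1/2})$.*

(c) *$\bar B_v=p\delta_v+\tilde O(1/n)$, $\ \sum_{u:u\ne v}(B^2)_{uv}=\tilde O(n)$, $\ \sum_uP_{uv}(B^2)_{uv}=\tilde O(1)$, and*
$$(P^\top B)_{uv}=(B^2)_{uv}/d+p\delta_v+\tilde O_2(1/n).$$

(d) *There is a vector $\psi=\tilde O(1/n)$ with $\bar\psi=0$ such that $(P\delta)^\circ$ and $P^\top\delta$ both equal $\psi+\tilde O_2(n^{-3/2})$.*

*Moreover, $\sigma^2=(q+o(1))/d$, $\ \|\psi\|^2=(q+o(1))\sigma^2/d$, $\ \langle\psi,\delta^2\rangle=o(n^{-2})$, and*
$$\langle\delta,P\delta\rangle=\big(\sqrt{2pq}\,Z_n-2+o(1)\big)\sigma^2/d .$$

### 3.1 Two bounding branching processes

For $h\in(0,1]^V$ put $F_h(S)=\prod_{v\in S}h_v$. Then

$$\mathcal LF_h(S)=F_h(S)\sum_{u\in S,\,v\notin S}\Big(P_{vu}\frac{1-h_u}{h_u}-rP_{uv}(1-h_v)\Big). \tag{3.1}$$

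The two vectors $h$ in the next proof solve the extinction equations of two branching processes. In these, a mutant at $u$ has fitness $1/h_u$, which is at most $r$ in one process and at least $r$ in the other.

**Lemma 3.2.** *If $\theta\le1/2$, then $\rho=\rho_n(r)\,(1+\tilde O(n^{-1/2}))$.*

*Proof.* Take $h_v=1-\theta a/d_v$. The summand in (3.1) becomes $A_{uv}\theta a\,(1/h_u-r)/(d_ud_v)$. It is nonpositive for $a=\min_vd_v$ and nonnegative for $a=\max_vd_v$. By optional stopping, $\rho\,(1-F_h(V))$ is at least $1-\bar h$ in the first case and at most $1-\bar h$ in the second.

In both cases $1-h_v=\theta(1+\tilde O(n^{-1/2}))$. Since $y\mapsto1-(1-y)^n$ is increasing and concave, $1-F_h(V)=(1-r^{-n})(1+\tilde O(n^{-1/2}))$. ∎

**Lemma 3.3.** $\mathbb E\tau=\tilde O(1+n\rho)$.

*Proof.* Let $\xi(S)=\sum_{v\in S}d_v^{-1}/\sum_{v\in V}d_v^{-1}$. Then $\mathcal L\xi$ is a positive multiple of $s\sum_{u\in S,v\notin S}A_{uv}/(d_ud_v)$. Hence $\mathcal L\xi\ge0$ and $\mathbb E\int_0^\tau\mathcal L\xi(S_t)\,dt\le\rho$.

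Let $0<k=|S|<n$. Counting paths of length two from $S$ to its complement shows that at least $ck(n-k)$ edges leave $S$. So the total jump rate is at least $ck(n-k)/n$. The jumps of $\xi$ are of order $1/n$, and $\xi(1-\xi)$ is of order $k(n-k)/n^2$.

Let $H(y)=-y\log y-(1-y)\log(1-y)$, so that $H''(y)=-1/(y(1-y))$. Taylor's formula gives
$$\mathcal L(H\circ\xi)\le C(\log n)\,\mathcal L\xi-c/n .$$
As $H(\xi(S_0))=O(n^{-1}\log n)$, the claim follows from Dynkin's formula. ∎

### 3.2 The approximating branching process

Consider the branching process in which a particle at $u$ dies at rate $T_u$ and gives birth at $v$ at rate $rP_{uv}$. Its extinction equation is

$$T_u(1-h_u)=r\,h_u\sum_vP_{uv}(1-h_v). \tag{3.2}$$

Given a solution $h$, we write

$$h=1-\theta\pi,\quad x=P\pi,\quad b=rh,\quad D=T/h,\quad \gamma=1/h-b,\quad \kappa=(1-h)(r-1/h).$$

Note that $bT=D-\gamma T$.

**Lemma 3.4.** *Equation (3.2) has a solution $h\in(0,1)^V$ with $\sum_vT_v\kappa_v=0$ and*

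$$b=1+\theta\delta+\tilde O(\theta/n),\qquad D=r+\delta+\tilde O(\theta/n),\qquad r\pi^\circ=-\delta+\tilde O(1/n),$$
$$\gamma T=s-\theta\delta+\tilde O(s/n),\qquad \kappa=s\theta\delta+\tilde O(s\theta/n).$$

*Moreover,*

$$1-\bar\pi=\frac{\sigma^2}{r^2d}\Big(\sqrt{2pq}\,Z_n-2+\frac{2q}r+o(1)\Big). \tag{3.3}$$

*Proof.* Equation (3.2) reads $T\pi=bx$, or equivalently $\pi=rx/(T+sx)$. The right-hand side is a continuous increasing function of $\pi\geq 0$. Since $\sum_vP_{uv}/d_v=T_u/d_u$, it maps the vector $(a/d_v)_v$ to the vector with entries $(a/d_v)\,r/(1+sa/d_v)$. It therefore preserves the set
$$\{\pi:\ \min_ud_u\le d_v\pi_v\le\max_ud_u\text{ for all }v\}.$$
Brouwer's theorem gives a solution $\pi=1+\tilde O(n^{-1/2})$, and $h=T/(T+sx)\in(0,1)^V$.

Summing $T\pi=bx$ over $V$ and using $\sum T\pi=\sum x$ gives $\sum_vx_v(b_v-1)=0$. As $T\kappa=sx(b-1)$, we get $\sum_vT_v\kappa_v=0$. As $b-1=s(1-\pi)$, we also get

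$$(1-\bar\pi)\,\bar x=\langle\pi^\circ,x^\circ\rangle=\langle\pi^\circ,P\pi^\circ\rangle. \tag{3.4}$$

Put $t=T/x-1=\tilde O(n^{-1/2})$, so that $\pi=1/(1+t/r)$. Then $\pi-1=\tilde O(n^{-1/2}/r)$. Lemma 3.1(b) and (3.4) give $x-1=\tilde O_2(1/(rn))$. Furthermore,
$$r(x-1)=rP(\pi-1)=-P\delta+P(x-1)+\tilde O(1/n).$$
The entries of $P$ are $O(1/n)$, so $|(Pf)_v|\le C\|f\|$. Hence $x-1=\tilde O(1/(rn))$ entrywise, and $t=\delta-(x-1)+\tilde O(n^{-3/2})$.

The five expansions now follow from
$$b-1=\frac{\theta t}{1+t/r},\qquad D=T+sx,\qquad \gamma=\frac rb-b,\qquad \kappa=\frac{s\pi(b-1)}b .$$

Expanding $\pi$ one order further gives
$$r\pi^\circ=-\delta+y,\qquad y=x^\circ+(\delta^2)^\circ/r+\tilde O(n^{-3/2}),\qquad \bar y=0 .$$
By Lemma 3.1(b) and (d), $x^\circ=(P\pi^\circ)^\circ=-\psi/r+\tilde O_2(n^{-3/2})$, and
$$r^2\langle\pi^\circ,P\pi^\circ\rangle=\langle\delta,P\delta\rangle-2\langle\psi,y\rangle+\tilde O(n^{-5/2})=\langle\delta,P\delta\rangle+\frac2r\|\psi\|^2+o(n^{-2}).$$
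Together with (3.4) and Lemma 3.1, this proves (3.3). ∎

### 3.3 An exact formula for the error

From now on $h$ is the vector of Lemma 3.4, and $F=F_h$. By (3.2), the sum in (3.1) would vanish if $v$ ranged over all of $V$. Therefore

$$\mathcal LF=FU,\qquad U(S)=\sum_{u,v\in S}P_{uv}\kappa_v .$$

For a function $f$ on subsets of $V$, and for nonempty $I\subset V$, define

$$\mathcal G[f]=\mathbb E\int_0^\tau F(S_t)f(S_t)\,dt,\qquad \mu(I)=\mathcal G[\mathbf 1_I],\qquad \omega=\rho\,F(V),$$

where $\mathbf 1_I(S)$ is the indicator of $I\subset S$. Dynkin's formula gives

$$\rho\,(1-F(V))=\theta\bar\pi-\mathcal G[U],\qquad \mathcal G[U]=\sum_{u\ne v}P_{uv}\kappa_v\,\mu(\{u,v\}). \tag{3.5}$$

Next, $\mathcal L(Ff)=F\,(\mathcal L^Ff+Uf)$. Under $\mathcal L^F$, a vertex $u$ joins $S$ at rate $b_u\sum_{z\in S}P_{zu}$ and leaves it at rate $h_u^{-1}\sum_{z\notin S}P_{zu}$. Put $D_I=\sum_{u\in I}D_u$. Dynkin's formula for $F\mathbf 1_I$ yields

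$$D_I\,\mu(I)=\sum_{u\in I}\sum_zP_{zu}\Big(b_u\,\mu\big((I\setminus\{u\})\cup\{z\}\big)+\gamma_u\,\mu(I\cup\{z\})\Big)+\mathcal G[U\mathbf 1_I]-\omega+\iota(I). \tag{3.6}$$

Here $\iota(\{u\})=h_u/n$, and $\iota(I)=0$ if $|I|\ge2$.

### 3.4 Rough bounds on the occupation times

Let $m_j$, $M_j$ and $\Delta_j$ be the average, the maximum and the oscillation of $\mu$ over the sets of size $j$. We introduce the scales

$$\ell=\min\Big(1,\frac1{ns}\Big),\qquad \varepsilon=\frac{\ell}{rn}.$$

We will repeatedly use that $s\ell\le1/n$ and $1/(rn)\le\ell\le2/r$.

**Lemma 3.5.** *We have $\omega=\tilde O(\varepsilon)$, and*
$$M_j=\tilde O(\ell^j/r)\quad(1\le j\le4),\qquad \Delta_j=\tilde O\big(\ell^{j-1}/(r^2n)\big)\quad(2\le j\le4).$$
*Moreover, $\mathcal G[U\mathbf 1_I]$ is $\tilde O(\theta\varepsilon n^{-1/2})$ if $|I|=1$, and $\tilde O(\varepsilon n^{-3/2})$ if $|I|=2$.*

*Proof.* Call a term *negligible* if it is $O((rn)^{-10})$. Put $k_0=(\log n)^2/\theta$. Since $b_v\le1+\theta/4$ and $\theta\le\log r$, we have $h_v\le r^{-3/4}$. Hence

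$$F(S)\le(rn)^{-20}\qquad\text{if }|S|\ge k_0. \tag{3.7}$$

By Lemma 3.3, such sets contribute only negligible terms to (3.6). If $|S|\le k_0$, then $\gamma_u\sum_{z\in S}P_{zu}$ and $U(S)$ are both $\tilde O(r/n)$. Also, $b_uT_u=(1-\theta_u)D_u$ with $\theta_u=\theta(1+\tilde O(n^{-1/2}))$.

Divide (3.6) by $D_I$, which is of order $r$, and put $M_0=1/r$. For $|I|=j\le4$ we obtain, up to negligible terms,

$$\mu(I)+\frac\omega{D_I}=\sum_{u\in I}\frac{D_u}{D_I}(1-\theta_u)\sum_{z\notin I}\frac{P_{zu}}{T_u}\,\mu\big((I\setminus\{u\})\cup\{z\}\big)+O\Big(\frac{M_{j-1}}{rn}\Big)+\tilde O\Big(\frac{M_j}n\Big). \tag{3.8}$$

At a set where $\mu(I)=M_j$ this gives, again up to negligible terms,

$$\frac\theta2M_j+\frac{c\,\omega}r\le\frac{CM_{j-1}}{rn}+\tilde O\Big(\frac{M_j}n\Big). \tag{3.9}$$

Let $C_0$ be a large constant. If $\theta\ge(\log n)^{C_0}/n$, the last term can be absorbed on the left, and $M_j=O(\ell^j/r)$ follows by induction. Otherwise $1/\ell=\tilde O(1)$ and $r\le2$, and $M_j\le\mathbb E\tau=\tilde O(1)$ by Lemmas 3.2 and 3.3. This proves the bound on $M_j$.

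For $2\le j\le4$, inequality (3.9) now gives $\omega/r=\tilde O(\ell^{j-1}/(r^2n))$. The case $j=2$ is the bound on $\omega$.

Define a Markov kernel $\mathcal K$ on the sets of size $j$ as follows. Choose $u\in I$ with probability $D_u/D_I$ and then $z$ with probability $P_{zu}/T_u$. Replace $u$ by $z$ if $z\notin I$, and otherwise stay at $I$. By (3.8) and the bounds just proved,
$$\mu=\mathcal K\mu+\tilde O\big(\ell^{j-1}/(r^2n)\big).$$
For disjoint $I,I'$ we have $\mathcal K^{2j}(I,I')\ge cn^{-j}$, because each element of $I$ can be moved to an element of $I'$ through one of at least $cn$ common neighbours. So $\mathcal K^{2j}$ contracts oscillations by a factor $1-c$. This proves the bound on $\Delta_j$.

Finally, $\sum_{z,z'}P_{zz'}\kappa_{z'}=0$, so for $|I|=j$
$$\mathcal G[U\mathbf 1_I]=\sum_{z,z'}P_{zz'}\kappa_{z'}\big(\mu(I\cup\{z,z'\})-m_{j+2}\big).$$
Distinguish whether none, one or both of $z,z'$ lie in $I$. This bounds the sum by
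$$\tilde O(s\theta n^{-1/2})\,\big(n\Delta_{j+2}+M_{j+1}+\mathbf 1_{\{j=2\}}M_2/n\big),$$
which gives the last two claims. ∎

### 3.5 Single vertices

Put $\beta=m_1-m_2$, $\ \beta'=m_2-m_3$ and $\nu_u=\mu(\{u\})-m_1$. By Lemma 3.5, both $\beta/n$ and $s\beta'$ are $\tilde O(\varepsilon)$.

**Lemma 3.6.** *We have $\nu=\theta\beta\delta+\tilde O_2(\varepsilon)$ and*

$$s\beta=\frac1{rn}-\omega+\tilde O\Big(\frac1{rn^2}\Big). \tag{3.10}$$

*Proof.* For $I=\{u\}$, equation (3.6) and Lemma 3.5 give
$$D_u\nu_u-b_u(P^\top\nu)_u=-\gamma_uT_u\beta+\frac{h_u}n-\omega+\tilde O(\theta\varepsilon).$$
Put $a_1=1/(rn)-s\beta-\omega$. Since $\bar\nu=0$, Lemmas 3.1(b) and 3.4 turn this into
$$r\nu=a_1+\theta\delta\Big(\beta+\frac1{rn}\Big)+\tilde O_2\big(s\varepsilon+n^{-1/2}\|\nu\|\big).$$
Subtracting the mean shows that $\|\nu\|=\tilde O(\theta\varepsilon n^{1/2})$. So the error term is $\tilde O_2(s\varepsilon)$.

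Taking the mean gives $a_1=\tilde O(s\varepsilon)$, which implies (3.10). Substituting $\beta+1/(rn)=r\beta+\omega+a_1$ gives the formula for $\nu$. ∎

### 3.6 Pairs of vertices

This is the main step of the proof. Put
$$K=r-3+3p+\frac{pr}{2r-1}.$$

**Lemma 3.7.** *We have*

$$s\beta'=\frac{p\beta}d-\frac\omega2+\tilde O(\varepsilon/n) \tag{3.11}$$

*and*

$$\mathcal G[U]=\frac{s\theta n\sigma^2}{2r}\Big(\frac{\beta K}{rd}-\frac{\omega}{2r-1}\Big)+\tilde O\Big(\frac{s\theta\varepsilon}{r\sqrt n}\Big). \tag{3.12}$$

*Proof.* Let $N_{uv}=\mu(\{u,v\})-m_2$ for $u\ne v$, and $N_{vv}=0$. The entries of $N$ sum to zero and are $\tilde O(\varepsilon/r)$. We abbreviate $\delta_{uv}=\delta_u+\delta_v$. By Lemma 3.1(b), every matrix $X$ with zero diagonal satisfies

$$(P^\top X)_{uv}=\bar X_v+\tilde O_2(n^{-1/2}\|X\|). \tag{3.13}$$

*Step 1: the equation for $N$.* Take $I=\{u,v\}$ in (3.6). The summand belonging to $u$ equals
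$$b_u\Big(P_{vu}(\beta+\nu_v)+T_um_2+(P^\top N)_{uv}\Big)+\gamma_uT_um_3+O\big(sM_2/n+s\Delta_3\big).$$
The error here is $\tilde O(\varepsilon/n)$. Now use $bT=D-\gamma T$, the expansion $P_{vu}=A_{uv}(1-\delta_v+\tilde O(1/n))/d$, and Lemmas 3.4 to 3.6. This yields

$$\begin{aligned}(2r+\delta_{uv})N_{uv}={}&\frac{\beta A_{uv}}d\big(2+(2\theta-1)\delta_{uv}\big)+\theta\beta'\delta_{uv}-2s\beta'-\omega\\&+b_u(P^\top N)_{uv}+b_v(P^\top N)_{vu}+\tilde O_2(\varepsilon/n).\end{aligned} \tag{3.14}$$

*Step 2: a first approximation.* Write
$$N=\frac\beta{rd}B+\Xi,\qquad a_2=\frac{2p\beta}d-2s\beta'-\omega .$$
By Lemma 3.1(c), $\bar N_v=\bar\Xi_v+\tilde O(\varepsilon n^{-1/2}/r)$, and the mean of $\bar\Xi_v$ over $v$ is $\tilde O(\varepsilon/(rn))$. From (3.13) and (3.14),
$$2r\,\Xi_{uv}=a_2+\bar\Xi_u+\bar\Xi_v+\tilde O_2(\varepsilon n^{-1/2}).$$
Averaging over both indices gives $a_2=\tilde O(\varepsilon n^{-1/2})$. Averaging over $u$ then gives $(2r-1)\bar\Xi_v=\tilde O_2(\varepsilon n^{-1/2})$. Consequently
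$$\Xi=\tilde O_2(\varepsilon n^{-1/2}/r),\qquad P^\top N=\tilde O_2(\varepsilon n^{-1/2}).$$

*Step 3: a second approximation.* By Step 2 we may replace $b_u$ and $b_v$ by $1$ in (3.14), and drop the term $\delta_{uv}\Xi_{uv}$, without enlarging the error. Apply (3.13) to $\Xi$, and Lemma 3.1(c) to $P^\top B$. We obtain

$$\begin{aligned}2r\,\Xi_{uv}={}&\delta_{uv}\Big[\frac\beta d\Big((2\theta-1)A_{uv}+\frac{p-B_{uv}}r\Big)+\theta\beta'\Big]+\bar\Xi_u+\bar\Xi_v\\&+\frac{2\beta\,(B^2)_{uv}}{rd^2}+a_2+\tilde O_2(\varepsilon/n).\end{aligned} \tag{3.15}$$

*Step 4: averaging over all vertices.* Average (3.15) over $u\ne v$. By Lemma 3.1(a) and (c), the terms containing $\delta_u$, $B_{uv}\delta_v$, $\bar\Xi_u$ or $B^2$ contribute $\tilde O(\varepsilon/n)$. Since $2\theta-1+1/r=\theta$, what remains is
$$(2r-1)\,\bar\Xi_v=\theta\Big(\frac{p\beta}d+\beta'\Big)\delta_v+a_2+\tilde O_2(\varepsilon/n).$$
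Taking the mean over $v$ gives $a_2=\tilde O(\varepsilon/n)$, which is (3.11).

*Step 5: averaging over neighbours.* Multiply (3.15) by $P_{uv}$ and sum over $u$. On edges we have $A_{uv}=1$ and $B_{uv}=q$. By Lemma 3.1(b), (c) and (d), the terms containing $\delta_u$, $\bar\Xi_u$ or $B^2$ contribute $\tilde O_2(\varepsilon/n)$. With Step 4 we get
$$2r\sum_uP_{uv}\Xi_{uv}=\Theta\,\delta_v+\tilde O_2(\varepsilon/n),$$
where
$$\Theta=\frac\beta d\Big(2\theta-1+\frac{p-q}r\Big)+\theta\beta'+\frac\theta{2r-1}\Big(\frac{p\beta}d+\beta'\Big).$$
Inserting (3.11) for $\theta\beta'=s\beta'/r$ gives
$$\Theta=\frac{\beta K}{rd}-\frac\omega{2r-1}+\tilde O(\varepsilon/n).$$

On edges, $\mu(\{u,v\})$ differs from $\Xi_{uv}$ by a constant, and $\sum_vT_v\kappa_v=0$. So (3.5) gives
$$\mathcal G[U]=\sum_v\kappa_v\sum_uP_{uv}\Xi_{uv}.$$
Now (3.12) follows from $\kappa=s\theta\delta+\tilde O(s\theta/n)$ and the Cauchy–Schwarz inequality. ∎

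It remains to identify $\beta$.

**Lemma 3.8.** $\ rns\beta=\lambda\,(1+o(1))$.

*Proof.* Write $\rho_n=\rho_n(r)$, and note that $\rho_nr^{-n}=(1-\lambda)/(rn)$.

If $\theta\ge(\log n)^2/n$, both $\omega$ and $\rho_nr^{-n}$ are negligible by (3.7). Otherwise $\prod_vb_v=1+\tilde O(n^{-1/2})$, and Lemma 3.2 gives

$$\omega=\rho_nr^{-n}\big(1+\tilde O(n^{-1/2})\big). \tag{3.16}$$

In both cases (3.10) yields $rns\beta=\lambda+\tilde O(n^{-1/2})$. This proves the claim when $ns\ge n^{-1/4}$.

If $ns<n^{-1/4}$, then $n\omega=1+o(1)$ by (3.16), and $ns\beta'=\tilde O(n^{-1/4})$. So (3.11) gives $\beta=1/2+o(1)$. In this range $\lambda=(1/2+o(1))\,ns$, and the claim follows again. ∎

### 3.7 Proof of Theorem 2.2

Since $\lambda$ is of order $ns\ell$, we have $s\theta\varepsilon/r=O(\theta\lambda/(rn)^2)$. Also $K=O(r)$. Lemmas 3.7 and 3.8 therefore give

$$\mathcal G[U]=\frac{\theta\lambda\sigma^2K}{2r^3d}-\frac{s\theta n\sigma^2\omega}{2r(2r-1)}+o\Big(\frac{\theta\lambda}{r^2n^2}\Big). \tag{3.17}$$

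We claim that

$$\frac\rho{\rho_n}=1-\lambda\Big(1-\bar\pi+\frac{\sigma^2K}{2r^3d}\Big)+o\Big(\frac\lambda{r^2n^2}\Big). \tag{3.18}$$

*The case $\theta\ge(\log n)^2/n$.* By (3.7), $F(V)$, $\omega$ and $r^{-n}$ are all $O((rn)^{-20})$, and $\lambda=1+o(1)$. So (3.18) follows directly from (3.5) and (3.17).

*The case $\theta<(\log n)^2/n$.* Here $r=1+o(1)$. Expanding $\sum_v\log(h_v/\bar h)$ to second order, and using $r\pi^\circ=-\delta+\tilde O(1/n)$, we find
$$\rho\,\big(\bar h^{\,n}-F(V)\big)=\tfrac12\,\omega\theta^2n\sigma^2\,(1+o(1)).$$
When we subtract this from (3.5), it cancels the second term of (3.17) up to $o(\omega\theta^2)$. By (3.16) and $r\ge e^\theta$,
$$\omega\theta n^2\le\frac{C(n\theta)^2}{e^{n\theta}-1}=O(\lambda).$$
As $\bar h=1-\theta\bar\pi$, we conclude that
$$\rho\,\big(1-(1-\theta\bar\pi)^n\big)=\theta\bar\pi-\frac{\theta\lambda\sigma^2K}{2r^3d}+o\Big(\frac{\theta\lambda}{n^2}\Big).$$

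Let $R(y)=y/(1-(1-y)^n)$. Then $R(\theta)=\rho_n$ and $\theta R'(\theta)/R(\theta)=\lambda$. The probabilities that a binomial variable is at least $1$, or at least $2$, change by a factor $1+o(1)$ when its success probability does. Hence
$$R(\theta\bar\pi)=\rho_n\big(1-\lambda(1-\bar\pi)(1+o(1))\big).$$
Dividing the previous identity by $1-(1-\theta\bar\pi)^n$ now gives (3.18).

Finally, insert (3.3) into (3.18). We have $\sigma^2/d=(q+o(1))/(np)^2$, and
$$2-\frac{2q}r-\frac K{2r}=\frac32-\frac q{2r}-\frac p{4r-2}=c_p(r).$$
Since $(Z_n)$ is tight, the theorem follows. ∎

### 3.8 Proof of Theorem 2.3

Put $\zeta_n=\sqrt{2pq}\,Z_n$ and fix $\eta'>0$. By Theorem 2.2, with probability tending to one, $\rho_G(r)-\rho_n(r)$ has the sign of $c_p(r)-\zeta_n$ for every $r>1$ with $|c_p(r)-\zeta_n|\ge\eta'$.

The range of $c_p$ on $(1,\infty)$ is $(1,3/2)$. On this event, $G$ is therefore an amplifier if $\zeta_n\le1-\eta'$, a suppressor if $\zeta_n\ge3/2+\eta'$, and neither if $1+2\eta'\le\zeta_n\le3/2-2\eta'$. Since $Z_n$ is asymptotically standard normal, letting $\eta'\to0$ gives the two limits.

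If $\zeta_n$ lies in a compact subset of $(1,3/2)$, then $|c_p(r)-\zeta_n|$ is bounded below on $\{|r-r_*|\ge\eta\}$, because $c_p$ is continuous and strictly increasing. This gives the last assertion. ∎

## Appendix A. Properties of the random graph

We prove Lemma 3.1. Besides Chernoff's bound, we use two standard facts.

First, the operator norm of $B$ is $O(\sqrt n)$ with probability tending to one [6].

Second, by hypercontractivity [13, Chapter 10], a polynomial of degree at most $k$ in the variables $B_{uv}$ has $L^m$ norm at most $(Cm)^{k/2}$ times its $L^2$ norm, for all $m\ge2$. For bounded $k$, such a polynomial is therefore $\tilde O$ of its $L^2$ norm with probability $1-O(n^{-10})$.

**Basic estimates.** Put $X_v=\sum_uB_{uv}$ and $Y_v=\sum_{u:u\ne v}(B^2)_{uv}$. Computing second moments gives
$$X=\tilde O(\sqrt n),\quad \bar X=\tilde O(1),\quad Y=\tilde O(n),\quad \bar Y=\tilde O(\sqrt n),\quad (B^3)_{vv}=\tilde O(n),$$
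$$(B^2)_{uv}=npq\,\mathbf 1_{\{u=v\}}+\tilde O(\sqrt n).$$
In particular $\|X\|^2=npq+\tilde O(\sqrt n)$ and $d=(n-1)p+\bar X$. The vector $e$ with entries $e_v=d_v/d-1$ equals $X^\circ/d=\tilde O(n^{-1/2})$. The bound on common neighbours follows from Chernoff's bound, and (b) from the bound on the norm of $B$.

Let $\tilde A=A/d$ and define $Qf=(\tilde Af^\circ)^\circ=((B-p)f^\circ)^\circ/d$. The operator $Q$ is symmetric with norm $O(n^{-1/2})$, and

$$\tilde Af=Qf+\bar f\,(1+e)+\langle e,f\rangle. \tag{A.1}$$

Define $\psi=Qe$. Since $(BX)_v=Y_v+(B^2)_{vv}$, we have $d^2\psi=Y+\tilde O(\sqrt n)$. Thus $\psi=\tilde O(1/n)$, and $\tilde Ae=\tilde O(1/n)$ by (A.1).

**Proof of (a) and (d).** We have $T=\tilde A(1+e)^{-1}=\tilde A(1-e+f)$ with $f=e^2/(1+e)=\tilde O(1/n)$. Using (A.1) and $\bar\delta=0$, we get

$$\delta=e+\tilde O(1/n),\qquad \delta=e-\psi+\tilde O_2(n^{-3/2}). \tag{A.2}$$

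Hence $\tilde A\delta=\tilde O(1/n)$. As $P\delta=(1+e)^{-1}\tilde A\delta$, this proves (a). It also shows that $(P\delta)^\circ=Q\delta+\tilde O(n^{-3/2})=\psi+\tilde O_2(n^{-3/2})$. The vector $P^\top\delta=\tilde A(\delta/(1+e))$ has mean zero, and (A.1) shows that it equals $\psi+\tilde O_2(n^{-3/2})$ too.

**Proof of (c).** The first two claims follow from (A.2) and the bounds on $X$ and $Y$. For the third, note that
$$\sum_uA_{uv}(B^2)_{uv}=(B^3)_{vv}+pY_v=\tilde O(n),$$
and that $P_{uv}=A_{uv}/d+\tilde O(n^{-3/2})$.

For the fourth, write $P^\top B=\tilde AB-P^\top\mathrm{diag}(e)B$. The first term has entries $((B^2)_{uv}+pX_v-pB_{uv})/d$. By (b), the second equals $(Be)_v/n+\tilde O_2(1/n)$, and $\|Be\|=\tilde O(1)$.

**The norms of $\delta$ and $\psi$.** We have $\|e\|^2=\|X^\circ\|^2/d^2$, so $\sigma^2=(q+o(1))/d$ by (A.2).

Condition on the graph induced on $\{3,\dots,n\}$, and let $X'$ be its vector of row sums of $B$. For $v=1,2$,
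$$(X_v,Y_v)=\Big(\sum_{z>2}B_{vz},\ \sum_{z>2}B_{vz}X'_z\Big)+\big(O(1),\tilde O(\sqrt n)\big).$$
We know that $X'=\tilde O(\sqrt n)$, $\ \sum_zX'_z=\tilde O(n)$ and $\sum_z(X'_z)^2=(1+o(1))n^2pq$. By Lindeberg's theorem, the four variables $X_v/\sqrt{npq}$ and $Y_v/(npq)$, $v=1,2$, converge jointly to independent standard normal variables.

All their moments converge as well, by hypercontractivity. Exchangeability of the vertices and Chebyshev's inequality now give
$$\|Y\|^2=(1+o(1))(npq)^2,\qquad \langle X^2,Y\rangle=o(n^2).$$
These imply the claims on $\|\psi\|^2$ and $\langle\psi,\delta^2\rangle$.

**The covariance across an edge.** Consider $X^\top BX=\sum_{i,j,k,l}B_{ij}B_{jk}B_{kl}$, and split the sum according to which indices coincide.

- Distinct indices contribute $\sqrt2\,n^2(pq)^{3/2}Z_n$.
- The case $i=l$ contributes $\operatorname{tr}B^3=\tilde O(n^{3/2})$.
- The cases $i=k,\ j\ne l$ and $j=l,\ i\ne k$ contribute $n^2pq\,\bar X+\tilde O(n^{3/2})$ each.
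- The case $i=k,\ j=l$ contributes $\sum_{i,j}B_{ij}^3=n^2pq(1-2p)+\tilde O(n)$.

Furthermore, $(X^\circ)^\top BX^\circ=X^\top BX-2\bar X\,X^\top X+n\bar X^3$. Since $X^\top X=n^2pq+\tilde O(n^{3/2})$, the terms containing $\bar X$ cancel to leading order. Hence
$$\langle e,Qe\rangle=\frac{\langle e,Be\rangle-p\|e\|^2}d=\frac{\sigma^2}d\Big(\sqrt{2pq}\,Z_n+1-3p+o(1)\Big).$$

Finally let $g=\delta/(1+e)=\delta-e^2+\tilde O(n^{-3/2})$, so that $\bar g=-\sigma^2(1+o(1))$. By (A.1) and (A.2),
$$\langle\delta,P\delta\rangle=\langle g,Q\delta\rangle+\bar g\,\langle e,\delta\rangle=\langle e,Qe\rangle-2\|\psi\|^2-\langle e^2,\psi\rangle-\sigma^4+o(n^{-2}).$$
The right-hand side equals $(\sigma^2/d)\big(\sqrt{2pq}\,Z_n+1-3p-3q+o(1)\big)$, and $1-3p-3q=-2$. This completes the proof of Lemma 3.1. ∎
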